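\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\FFi}{\boldsymbol{\Phi}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\orc}{\operatorname{orc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Spin-Statistics Theorem\\[6pt]
for Generally Covariant Quantum Fields\\[6pt]
on Curved Spacetimes}
\end{center}
\begin{center}
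Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
{\small {\bf Abstract. }
Verch proved that a generally covariant quantum field theory with a causal
dynamical law is trivial on all globally hyperbolic spacetimes once it shows the
``wrong'' statistics on one of them. We give a shorter proof, with hypotheses and
conclusion unchanged. The given spacetime is not deformed. Instead, a thin piece
of it is inserted into Minkowski spacetime by a single cut-off function, so that
the new light cones lie inside the flat ones. Global hyperbolicity and the
required domains of dependence are then read off from flat geometry, and the
theorem follows from one pair of inclusions between local algebras. The only
results of quantum field theory that are quoted are the Reeh-Schlieder theorem and
the spin-statistics theorem for Wightman fields.}

\section{Introduction}

In a relativistic quantum field theory with positive energy, tensor fields cannot
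anti-commute at spacelike distances, and spinor fields cannot commute there. For
free fields on Minkowski spacetime this was found by Fierz \cite{Fierz} and Pauli
\cite{Pauli}. Burgoyne \cite{Bur} and L\"uders and Zumino \cite{LZ} derived it
from general axioms, and their theorem is now textbook material \cite{Jost,SW}.

These arguments depend on the Poincar\'e group and do not carry over to a curved
background. The early results there concern linear fields \cite{Wald,PW} or
spacetimes with enough symmetry \cite{GLRV}. The first model-independent theorem
for arbitrary globally hyperbolic spacetimes is due to Verch \cite[Thm.~5.1]{V}.
He considers a family of quantum fields, one on each spacetime, such that
isometric regions carry isomorphic local algebras, the algebra of a region
contains those of the regions it determines causally, and the field on Minkowski
spacetime obeys the Wightman axioms. This setting led to the functorial framework
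of \cite{BFV}. A spin-statistics theorem from different axioms, based on operator
product expansions, was later given by Hollands and Wald \cite{HW}.

The proof in \cite{V} adapts the deformation method of Fulling, Narcowich and Wald
\cite{FNW}. Several Cauchy surfaces are placed close to two given points and to
each other, one of them is equipped with a complete Riemannian metric, the metrics
are interpolated in Gaussian coordinates, and a lapse function is made small
enough to restore global hyperbolicity. The case of integer spin needs, in
addition, a theorem of Schlieder \cite{Schl}. The most streamlined later form of
this reasoning known to us is the rigidity argument of Fewster \cite{Few} and of
Fewster and Verch \cite{FV}. It takes as input a general deformation theorem of
the same kind \cite[Prop.~2.4]{FVdyn}. It also treats the union of two causally
separated regions as a spacetime in its own right, which the hypotheses of
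\cite{V} do not allow, since covariance is assumed there only for connected and
simply connected regions.

We keep Verch's strategy of passing to Minkowski spacetime through an auxiliary
spacetime. Our observation is that this auxiliary spacetime need not share a
Cauchy surface with the given spacetime $(M,g)$. It can always be $\bR^4$ with the
metric
\begin{equation}\label{metric}
 \tg=\chi\, g+(1-\chi)\,\eta ,
\end{equation}
where $\eta$ is the Minkowski metric, $\chi$ is a cut-off function of compact
support, and $g$ is written in a chart in which the speed of light on
$\supp\chi$ is at most $1$. Every $\tg$-causal curve is then $\eta$-causal, so
neither a complete metric nor a lapse function has to be chosen. The outcome is a
single embedding of algebras, \eqref{sandwich} below, which yields both halves of
the theorem as well as the passage of triviality to all spacetimes. Moreover, the
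flat regions that occur lie in opposite wedges, and for these a few lines replace
Schlieder's theorem.

Several ingredients have precedents. Convex combinations of metrics with nested
light cones are studied by Moretti, Murro and Volpe \cite{MMV}. Enclosing a region
between a smaller and a larger one is already done in \cite{V}; it was developed
by Sanders \cite{San} and, by means of bounds on the speed of light, by Fewster
\cite{FewSplit}. The use of a temporal function of a chronological future in
Appendix A resembles a device of Bernal and S\'anchez \cite{BS2}. The wedge
argument in Appendix B is the known proof, going back to Driessler \cite{Dri},
that wedge algebras are factors.

Sec.~2 states the geometric lemma, Secs.~3 and 4 recall the framework, and Sec.~5
contains the theorem and its proof. The geometric lemma is proved in Appendix A.
Appendix B lists the assumptions on Minkowski spacetime and proves the one
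consequence of them that we need. No result of \cite{V} and no deformation theorem
is used.

\section{Globally Hyperbolic Spacetimes}

Spacetimes are smooth, connected, four-dimensional, oriented and time-oriented,
with signature $(+,-,-,-)$. Isomorphisms are isometries preserving both
orientations. We refer to \cite{HE} for elementary causality theory. As usual,
$I^\pm(O)$ and $J^\pm(O)$ denote the chronological and causal future and past of
$O\subset M$, and $O^\perp$ is the complement of the closure of
$J^+(O)\cup J^-(O)$. Two points are {\it causally separated} if
$p_1\in\{p_2\}^\perp$. A point $p$ belongs to the domain of dependence $D(O)$ if
$O$ is met by all past-inextendible causal curves from $p$, or by all
future-inextendible ones. We write $O_1\lhd O$ for
$O_1\subset\operatorname{int}D(O)$, and $\orc(X)$ for the family of open,
relatively compact subsets of $X$.

A spacetime is {\it globally hyperbolic} if it has a Cauchy surface. The sets
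$J^\pm(p)$ are then closed. By a {\it sub-spacetime} of such a spacetime we mean a
connected open subset which is causally convex, i.e.\ contains every causal curve
joining two of its points. Sub-spacetimes are again globally hyperbolic; they are
the ``globally hyperbolic sub-spacetimes'' of \cite{V}.

A {\it Cauchy temporal function} is a smooth $t:M\to\bR$ such that $dt$ is
positive on future-directed causal vectors and $t$ maps each inextendible timelike
curve onto $\bR$. Every globally hyperbolic spacetime has one
\cite[Thm.~1.1]{BS}; this is the standard form of the smooth foliation on which
\cite{V} and \cite{FVdyn} also rely. For any such $t$, each gradient line crosses
each level set once. Following the gradient lines therefore gives
\begin{equation}\label{split}
 M=\bR\times\Sigma,\qquad g=b\,dt^2-h_t ,
\end{equation}
with $\Sigma=t^{-1}(0)$, a positive function $b$ and Riemannian metrics $h_t$.

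Minkowski spacetime is $\bR^4$ with points $(t,x)$ and metric $\eta=dt^2-dx^2$.
It contains the two causally separated wedges
\[
 S_1=\{x^1>|t|\},\qquad S_2=\{x^1<-|t|\}.
\]
The index $j$ always takes the values $1,2$.

\begin{Lemma}\label{geo}
Let $p_1,p_2$ be causally separated points of a globally hyperbolic spacetime
$(M,g)$, with open neighbourhoods $O_1,O_2$. Then one can identify an open subset
of $M$ with $\bR^4$ and find a globally hyperbolic spacetime $(\bR^4,\tg)$, open
convex sets $N,P\subset\bR^4$, and non-empty sets $U_j\in\orc(N)$ and
$V_j,W_j\in\orc(P)$ such that:
\begin{itemize}
\item[(a)] $N$ is a sub-spacetime of $(M,g)$ and of $(\bR^4,\tg)$, and inherits
the same metric and orientations from both.
\item[(b)] $P$ is a sub-spacetime of $(\bR^4,\eta)$ and of $(\bR^4,\tg)$, and
inherits the same metric and orientations from both.
\item[(c)] $p_j\in U_j\subset O_j$, and $U_1\subset U_2^\perp$ in $(M,g)$.
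\item[(d)] $V_j\subset W_j\subset S_j$.
\item[(e)] $V_j\lhd U_j\lhd W_j$ in $(\bR^4,\tg)$.
\end{itemize}
\end{Lemma}
In the proof (Appendix A), $N$ is a thin slice of the unit double cone, $P$ is a
half-space just above it, and $U_j,V_j,W_j$ are coordinate cylinders.

\section{Spin-Structures and Local Isomorphisms}

A {\it spin-structure} consists of a principal $\SL$-bundle over the spacetime and
an equivariant, base-point preserving map from it to the bundle of oriented and
time-oriented orthonormal frames. Let $\cG$ be the class of globally hyperbolic
spacetimes with spin-structure. Its members are written $\bM$, and $\bM_0$ is
Minkowski spacetime. A {\it local isomorphism} between $\bM_1$ and $\bM_2$ is an
isomorphism $\vartheta:N_1\to N_2$ between simply connected sub-spacetimes,
together with an isomorphism of the restricted spin bundles which covers the
action of $\vartheta$ on frames.

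Two standard facts will suffice \cite[Ch.~II, \S1]{LM}. A spacetime with underlying
manifold $\bR^4$ has a spin-structure, because its frame bundle is trivial. On a
simply connected spacetime any two spin-structures are equivalent, so every
isomorphism between simply connected sub-spacetimes lifts to a local isomorphism.

\section{Generally Covariant Quantum Fields}

The following notions are those of \cite[Sec.~4]{V}. Fix a finite-dimensional
representation $\rho$ of $\SL$. The test sections on $\bM$ are the smooth,
compactly supported sections of the vector bundle associated with the spin bundle
by $\rho$.

\medskip\noindent
{\it $(a)$ Fields and local algebras. }
A quantum field $\FFi=(\Phi,\cD,\cH)$ of type $\rho$ on $\bM$ assigns to each test
section $f$, linearly, a closable operator $\Phi(f)$ on a dense subspace $\cD$ of
a Hilbert space $\cH$. Both $\Phi(f)$ and $\Phi(f)^*$ map $\cD$ into itself, and
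$\cD$ contains a cyclic vector for these operators. For $O\in\orc(M)$, the von
Neumann algebra $\cF(O)$ is generated by the operators $J_f$ and
${\rm e}^{i\lambda|\Phi(f)|}$ with $\lambda\in\bR$ and $\supp f\subset O$, where
$J_f|\Phi(f)|$ is the polar decomposition of the closure of $\Phi(f)$. For such
$f$ we call both $\Phi(f)$ and $\Phi(f)^*$ {\it field operators in} $O$.

\medskip\noindent
{\it $(b)$ Causal dynamical law. }
This is the requirement that $\cF(O_1)\subset\cF(O_2)$ whenever $O_1\lhd O_2$.

\medskip\noindent
{\it $(c)$ Covariance. }
A local isomorphism with underlying map $\vartheta:N_1\to N_2$ is {\it covered}
by fields $\FFi_1,\FFi_2$ if for each $L\in\orc(N_1)$ there is an isomorphism of
von Neumann algebras $\alpha:\cF_1(L)\to\cF_2(\vartheta(L))$ with
$\alpha(\cF_1(O))=\cF_2(\vartheta(O))$ for all $O\in\orc(L)$.

\begin{Definition}
A generally covariant quantum field theory over $\cG$ of type $\rho$ is a family
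$\{\FFi_\bM\}_{\bM\in\cG}$ such that:
\begin{itemize}
\item[{\rm (A)}] each $\FFi_\bM$ is a quantum field of type $\rho$ on $\bM$ with a
causal dynamical law;
\item[{\rm (B)}] $\FFi_{\bM_0}=(\Phi_0,\cD_0,\cH_0)$ satisfies the Wightman axioms
with the Bose-Fermi alternative, as listed in Appendix B;
\item[{\rm (C)}] every local isomorphism is covered by the corresponding fields.
\end{itemize}
\end{Definition}
We denote the local algebras by $\cF_\bM(O)$, and by $\cF_0(O)$ on $\bM_0$.

\medskip\noindent
{\it Remarks.}\\[4pt]
(i) For $\supp f\subset O$, the closure and the adjoint of $\Phi(f)$ are
affiliated with $\cF(O)$. In particular, $\Phi(f)$ is a multiple of $1$ if
$\cF(O)=\bC1$.
\\[4pt]
(ii) If $\cF(O_1)$ and $\cF(O_2)$ commute, then field operators $F_j$ in $O_j$
commute on $\cD$. To see this, let $X$ be the closure of $\Phi(f)$ and $E_n$ the
spectral projection of $|X|$ for $[0,n]$. Then $XE_n\to X$ and
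$(XE_n)^*=E_nX^*\to X^*$ pointwise on $\cD$. So there are $F_{j,n}\in\cF(O_j)$
with $F_{j,n}\to F_j$ and $F_{j,n}^*\to F_j^*$ on $\cD$, and one passes to the
limit in $(F_{1,n}^*\phi,F_{2,n}\psi)=(F_{2,n}^*\phi,F_{1,n}\psi)$ for
$\phi,\psi\in\cD$.

\section{Spin and Statistics}

Let $\rho$ now be irreducible, as a complex linear or as a real linear
representation. It is of {\it integer type} if $\rho(-1)=1$ and of
{\it half-integer type} if $\rho(-1)=-1$. In terms of the usual labels $(k,l)$,
these are the cases of even and odd $k+l$.

\begin{Theorem}[Verch]\label{main}
Let $\{\FFi_\bM\}_{\bM\in\cG}$ be a generally covariant quantum field theory over
$\cG$ of irreducible type $\rho$. Assume one of the following.
\begin{itemize}
\item[{\rm (I)}] $\rho$ is of half-integer type, and some $\bM\in\cG$ contains
non-empty $O_1,O_2\in\orc(M)$ with $O_1\subset O_2^\perp$ whose algebras
$\cF_\bM(O_1)$ and $\cF_\bM(O_2)$ commute.
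\item[{\rm (II)}] $\rho$ is of integer type, and some $\bM\in\cG$ contains
causally separated points $p_1,p_2$ with this property: for all open
neighbourhoods $O_j$ of $p_j$ with $O_1\subset O_2^\perp$ there are test sections
$f_j$ supported in $O_j$ such that $\Phi_\bM(f_j)\neq0$ and $\Phi_\bM(f_1)$
anti-commutes on $\cD_\bM$ with $\Phi_\bM(f_2)$ or with $\Phi_\bM(f_2)^*$.
\end{itemize}
Then $\Phi_{\bM'}(f)$ is a multiple of the unit operator for every $\bM'\in\cG$
and every test section $f$ on $\bM'$.
\end{Theorem}

Assumption (B) enters only through the next lemma, which is proved in Appendix B.

\begin{Lemma}\label{flat}
Suppose that $\dim\cH_0>1$, and let $W_j\subset S_j$ be non-empty, bounded and
open.
\begin{itemize}
\item[(a)] If $\rho$ is of half-integer type, then $\cF_0(W_1)$ and $\cF_0(W_2)$
do not commute.
\item[(b)] If $\rho$ is of integer type, then they commute, and $A_1A_2\neq0$ for
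all non-zero $A_j\in\cF_0(W_j)$.
\end{itemize}
\end{Lemma}

\noindent
{\it Proof of Theorem \ref{main}. }
Take any $\bM\in\cG$ and any causally separated points $p_j$ with open
neighbourhoods $O_j$, and apply Lemma \ref{geo}. Give $(\bR^4,\tg)$ a
spin-structure and denote its local algebras by $\widetilde\cF(O)$. The convex
sets $N$ and $P$ are simply connected, so their identity maps lift to local
isomorphisms. Choose $L\in\orc(N)$ containing both $\overline{U}_j$, and
$L_0\in\orc(P)$ containing both $\overline{W}_j$. By (C) there are isomorphisms
\[
 \alpha:\cF_\bM(L)\to\widetilde\cF(L),\qquad
 \alpha_0:\widetilde\cF(L_0)\to\cF_0(L_0)
\]
preserving localization. The dynamical law gives
$\widetilde\cF(V_j)\subset\widetilde\cF(U_j)\subset\widetilde\cF(W_j)
\subset\widetilde\cF(L_0)$. Hence $\beta=\alpha_0\circ\alpha$ is defined on the
$*$-algebra generated by $\cF_\bM(U_1)$ and $\cF_\bM(U_2)$. It is an injective
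unital $*$-homomorphism, and
\begin{equation}\label{sandwich}
 \cF_0(V_j)\subset\beta\bigl(\cF_\bM(U_j)\bigr)\subset\cF_0(W_j).
\end{equation}

Suppose first that $\dim\cH_0=1$. Then \eqref{sandwich} gives $\cF_\bM(U_1)=\bC1$.
Any point of any spacetime can serve as $p_1$, with $p_2$ another point on the
same level set of a Cauchy temporal function. The assertion follows from Remark
(i) and a partition of unity. It remains to show that neither (I) nor (II) can
hold if $\dim\cH_0>1$.

In case (I), choose $p_j\in O_j$. Since $U_j\subset O_j$, the algebras
$\cF_\bM(U_1)$ and $\cF_\bM(U_2)$ commute. By the left inclusion in
\eqref{sandwich}, so do $\cF_0(V_1)$ and $\cF_0(V_2)$. This contradicts Lemma
\ref{flat}(a).

In case (II), use the given points $p_j$, with $O_j=M$ in Lemma \ref{geo}. By the
right inclusion in \eqref{sandwich} and Lemma \ref{flat}(b), the algebras
$\cF_\bM(U_1)$ and $\cF_\bM(U_2)$ commute, and
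\begin{equation}\label{nonzero}
 A_1A_2\neq0\quad\text{for all non-zero }A_j\in\cF_\bM(U_j).
\end{equation}
Let $f_j$ be the test sections which (II) provides for the neighbourhoods $U_j$,
and let $X_j=J_j|X_j|$ be the closure of $\Phi_\bM(f_j)$. Then
$0\neq J_j\in\cF_\bM(U_j)$, $\ker J_j=\ker X_j$, and $X_j\cD_\bM$ is dense in the
range of $J_j$. By Remark (ii) the anti-commuting pair also commutes, so
$X_1X_2=0$ or $X_2^*X_1=0$ on $\cD_\bM$. The first relation gives $J_1J_2=0$. The
second makes the two ranges orthogonal, so that $J_1^*J_2=0$. Both contradict
\eqref{nonzero}. \hfill$\Box$

\medskip
Note that the dynamical law has been used only for metrics on $\bR^4$ which equal
$\eta$ outside a compact set. It need not be assumed on any other spacetime.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

{\it Proof of Lemma \ref{geo}. }
{\it Step 1: A Cauchy temporal function vanishing at both points. }
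Let $t_0$ be any Cauchy temporal function on $M$. This step is symmetric in the
two points, so assume $c=t_0(p_2)-t_0(p_1)\geq0$. Pick
$q\in I^-(p_1)\cap\{p_2\}^\perp$. The sub-spacetime $Q=I^+(q)$ contains $p_1$ but
not $p_2$, and it has a Cauchy temporal function $\tau$ with $\tau(p_1)=1$. Let
$\varphi:\bR\to\bR$ be smooth, bounded and non-decreasing, with $\varphi=0$ on
$(-\infty,0]$ and $\varphi(1)=c$. Put $u=\varphi\circ\tau$ on $Q$ and $u=0$
elsewhere.

The function $u$ vanishes near each $z\in\partial Q$. Indeed, a future-directed
timelike curve from $z$ enters $Q$ at once and has no past endpoint in $Q$. It
therefore contains a point $y$ with $\tau(y)<0$, and $u=0$ on the neighbourhood
$I^-(y)$ of $z$. Thus $u$ is smooth and bounded, with $du\geq0$ on future-directed
causal vectors. So $t=t_0+u-t_0(p_2)$ is a Cauchy temporal function, and
$t(p_1)=t(p_2)=0$.

\medskip\noindent
{\it Step 2: The chart. }
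Split $M$ as in \eqref{split}. The manifold $\Sigma$ is connected, so it has a
chart $x$ onto $\bR^3$ whose domain contains $p_1$ and $p_2$. (Take a coordinate
ball around $p_1$, and move another of its points to $p_2$ by a compactly
supported diffeomorphism of the connected manifold $\Sigma\setminus\{p_1\}$; cf.\
\cite[\S4]{Mil}.) Then $(t,x)$ identifies an open subset of $M$ with $\bR^4$.
After an affine change of $x$, this chart is positively oriented and
$p_j=(0,\xi_j)$ with $\xi_1=-\xi_2=(\frac12,0,0)$.

Over the compact set $K=\{|t|\leq1,\ |x|\leq2\}$, all $g$-causal vectors satisfy
$|dx|\leq\lambda|dt|$ for some $\lambda\geq1$. Replace $t$ by $\lambda t$, which
can only shrink $K$ as a subset of $M$. We then have
\begin{equation}\label{speed}
 |dx|\leq|dt|\quad\text{for all $g$-causal vectors over }K .
\end{equation}

\noindent
{\it Step 3: The metric. }
For $0<\delta\leq1/40$ put
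\[
 N=\{|t|<2\delta,\ |t|+|x|<1\},\qquad P=\{t>3\delta\}.
\]
Both sets are convex and $\eta$-causally convex. Choose a smooth
$\chi:\bR^4\to[0,1]$ which equals $1$ on $N$ and is supported in
$\{|t|<3\delta,\ |x|<2\}\subset K$, and define $\tg$ by \eqref{metric}. Like $g$
and $\eta$, it has the form \eqref{split}, so it is Lorentzian. We use the
standard orientation and let $\partial_t$ point to the future. Clearly $\tg=g$ on
$N$ and $\tg=\eta$ on $P$.

A vector with $|dx|>|dt|$ has negative square for $\eta$ and, over $K$, for $g$;
hence also for $\tg$. So every $\tg$-causal curve is $\eta$-causal, and is the
graph of a $1$-Lipschitz function $t\mapsto x(t)$. If the curve has no endpoints,
this function is defined on all of $\bR$. Thus the planes of constant $t$ are
Cauchy surfaces for $\tg$, and $N$ and $P$ are $\tg$-causally convex.

Now consider a causal curve of $(M,g)$ with both endpoints in $N$. Since $t$ is
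monotone along it, $|t|<2\delta$ throughout. It starts at $|x|<1$ and obeys
\eqref{speed} while in $K$, so in a time less than $4\delta$ it cannot reach
$|x|=2$. Hence it stays in $K$, is $\eta$-causal, and therefore lies in $N$. This
proves (a) and (b).

\medskip\noindent
{\it Step 4: The regions. }
With $C_j(s,r)=\{|t-s\delta|<\delta,\ |x-\xi_j|<r\delta\}$, put
\[
 U_j=C_j(0,7),\qquad V_j=C_j(5,1),\qquad W_j=C_j(5,13),
\]
and take $\delta$ so small that $U_j\subset O_j$. Then $U_j\in\orc(N)$ and
$V_j,W_j\in\orc(P)$. All three sets lie in $S_j$, because $19\delta<\frac12$. A
causal curve of $(M,g)$ between $U_1$ and $U_2$ would be $\eta$-causal by Step 3,
so there is none. As $U_1$ is open, (c) and (d) follow.

Finally, an inextendible $\tg$-causal curve through $V_j$ has
$|x(0)-\xi_j|<\delta+6\delta$, and so meets $U_j$ in the past. One through $U_j$
has $|x(5\delta)-\xi_j|<7\delta+6\delta$, and so meets $W_j$ in the future. Since
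$V_j$ and $U_j$ are open, this is (e). \hfill$\Box$

\section*{Appendix B}

Condition (B) stands for the following assumptions, as in \cite[App.~B]{V}.
\begin{itemize}
\item[1.)] $\Phi_0$ extends to Schwartz test functions, with invariant domain
$\cD_0$, and its matrix elements between vectors of $\cD_0$ are tempered
distributions.
\item[2.)] A strongly continuous unitary representation of $\bR^4\rtimes\SL$ on
$\cH_0$ leaves $\cD_0$ invariant and implements on $\Phi_0$ the transformations
$f\mapsto\rho({\bf s})f(\Lambda({\bf s})^{-1}(\,\cdot-a))$, where $\Lambda$ is the
covering map onto the proper orthochronous Lorentz group. We write $T(a)$ for the
translations.
\item[3.)] The spectrum of $T$ lies in the closed forward cone. There is an
invariant unit vector $\Omega$, unique up to a phase, and $\cD_0$ consists of the
polynomials in the field operators applied to $\Omega$.
\item[4.)] The vacuum expectation values cluster in spacelike directions.
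Equivalently, for spacelike $a\neq0$, the operators $T(sa)$ converge weakly to the
projection onto $\bC\Omega$ as $s\to\infty$.
\item[5.)] Either the algebras of any two causally separated regions commute (Bose
case), or $\Phi_0(f_1)$ anti-commutes with $\Phi_0(f_2)$ and with $\Phi_0(f_2)^*$
whenever the supports are spacelike separated (Fermi case).
\end{itemize}
We quote two classical theorems; see \cite[Thms.~4-2 and 4-10]{SW} and
\cite{Jost}.

\medskip\noindent
{\bf Theorem B.1 (Reeh-Schlieder)}
{\it For every non-empty bounded open $O\subset\bR^4$, the polynomials in the
field operators in $O$, applied to $\Omega$, form a dense subspace of $\cH_0$.}

\medskip\noindent
{\bf Theorem B.2 (Spin and statistics on Minkowski spacetime)}
{\it Let $\rho$ be irreducible. In the Bose case with $\rho$ of half-integer type,
and in the Fermi case with $\rho$ of integer type, $\Phi_0=0$ and hence
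$\cH_0=\bC\Omega$.}

\medskip\noindent
{\it Proof of Lemma \ref{flat}. }
(a) By Theorem B.2 we are in the Fermi case. Suppose that the two algebras
commute, and let $F_j$ be any field operator in $W_j$. Then $F_1^*$ and $F_2$
commute on $\cD_0$ by Remark (ii), and they anti-commute by 5.) and its adjoint
relations. So $F_1^*F_2=0$ on $\cD_0$. If $\cK_j$ denotes the closed span of all
the spaces $F_j\cD_0$, this means $\cK_1\perp\cK_2$. But $\cK_j+\bC\Omega=\cH_0$
by Theorem B.1. Hence $\dim\cK_1\leq\dim\cK_2^\perp\leq1$ and $\dim\cH_0\leq2$. In
finite dimensions a limit of unitaries is unitary, so 4.) forces
$\cH_0=\bC\Omega$, a contradiction.

\medskip\noindent
(b) By Theorem B.2 we are in the Bose case, so the algebras commute. Also,
$\Omega$ is separating for each of them: an element annihilating $\Omega$
annihilates, by Remark (i), the dense subspace which Theorem B.1 assigns to the
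other region.

Let $A_j\in\cF_0(W_j)$ with $A_1A_2=0$. Let $\cR$ be the von Neumann algebra
generated by all $\cF_0(O)$ with $O\subset S_1$, so that $A_1\in\cR$ and
$A_2\in\cR'$. The closed span of $\cR'A_2\cH_0$ is invariant under $\cR$ and
$\cR'$, and $A_1$ annihilates it. The projection $Z$ onto it therefore satisfies
\[
 Z\in\cR\cap\cR',\qquad A_1Z=0,\qquad ZA_2=A_2 .
\]
Let $e$ be one of the lightlike vectors $(\pm1,1,0,0)$. For $s\geq0$ we have
$S_1+se\subset S_1$, so $T(se)ZT(se)^*$ lies in $\cR$ and commutes with $Z$. Hence
\[
 (Z\Omega,T(se)Z\Omega)=(\Omega,Z\,T(se)ZT(se)^*\,\Omega)
\]
is real for $s\geq0$, and by complex conjugation for all $s$. It is the Fourier
transform of the spectral measure of $Z\Omega$ for the group $T(se)$, so this
measure is symmetric about $0$. By 3.) the measure is carried by $[0,\infty)$ or
by $(-\infty,0]$. It is thus concentrated at $0$, which means
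$T(se)Z\Omega=Z\Omega$.

The sum of the two vectors $e$ is spacelike, so 4.) gives $Z\Omega\in\bC\Omega$.
If $Z\Omega=\Omega$, then $A_1\Omega=A_1Z\Omega=0$. Otherwise $Z\Omega=0$, and
$A_2^*\Omega=A_2^*Z\Omega=0$. Since $\Omega$ is separating, $A_1=0$ or $A_2=0$.
\hfill$\Box$

\begin{thebibliography}{99}
\small
\bibitem{BS} A.N. Bernal, M. S\'anchez, Smoothness of time functions and the
metric splitting of globally hyperbolic spacetimes, Commun. Math. Phys. {\bf 257}
(2005) 43.
\bibitem{BS2} A.N. Bernal, M. S\'anchez, Further results on the smoothability of
Cauchy hypersurfaces and Cauchy time functions, Lett. Math. Phys. {\bf 77} (2006)
183.
\bibitem{BFV} R. Brunetti, K. Fredenhagen, R. Verch, The generally covariant
locality principle -- a new paradigm for local quantum physics, Commun. Math.
Phys. {\bf 237} (2003) 31.
\bibitem{Bur} N. Burgoyne, On the connection of spin with statistics, Nuovo
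Cimento {\bf 8} (1958) 607.
\bibitem{Dri} W. Driessler, Comments on lightlike translations and applications in
relativistic quantum field theory, Commun. Math. Phys. {\bf 44} (1975) 133.
\bibitem{Few} C.J. Fewster, On the spin-statistics connection in curved
spacetimes, arXiv:1503.05797.
\bibitem{FewSplit} C.J. Fewster, The split property for locally covariant quantum
field theories in curved spacetime, Lett. Math. Phys. {\bf 105} (2015) 1633.
\bibitem{FVdyn} C.J. Fewster, R. Verch, Dynamical locality and covariance: What
makes a physical theory the same in all spacetimes?, Ann. Henri Poincar\'e
{\bf 13} (2012) 1613.
\bibitem{FV} C.J. Fewster, R. Verch, Algebraic quantum field theory in curved
spacetimes, arXiv:1504.00586.
\bibitem{Fierz} M. Fierz, \"Uber die relativistische Theorie kr\"aftefreier
Teilchen mit beliebigem Spin, Helv. Phys. Acta {\bf 12} (1939) 3.
\bibitem{FNW} S.A. Fulling, F.J. Narcowich, R.M. Wald, Singularity structure of
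the two-point function in quantum field theory in curved spacetime, II, Ann. Phys.
{\bf 136} (1981) 243.
\bibitem{GLRV} D. Guido, R. Longo, J.E. Roberts, R. Verch, Charged sectors, spin
and statistics in quantum field theory on curved spacetimes, Rev. Math. Phys.
{\bf 13} (2001) 125.
\bibitem{HE} S.W. Hawking, G.F.R. Ellis, {\it The Large Scale Structure of
Space-Time}, Cambridge University Press, 1973.
\bibitem{HW} S. Hollands, R.M. Wald, Axiomatic quantum field theory in curved
spacetime, Commun. Math. Phys. {\bf 293} (2010) 85.
\bibitem{Jost} R. Jost, {\it The General Theory of Quantized Fields}, American
Mathematical Society, 1965.
\bibitem{LM} H.B. Lawson, M.-L. Michelsohn, {\it Spin Geometry}, Princeton
University Press, 1989.
\bibitem{LZ} G. L\"uders, B. Zumino, Connection between spin and statistics, Phys.
Rev. {\bf 110} (1958) 1450.
\bibitem{Mil} J. Milnor, {\it Topology from the Differentiable Viewpoint},
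University Press of Virginia, 1965.
\bibitem{MMV} V. Moretti, S. Murro, D. Volpe, Paracausal deformations of
Lorentzian metrics and M{\o}ller isomorphisms in algebraic quantum field theory,
arXiv:2109.06685.
\bibitem{PW} L. Parker, Y. Wang, Statistics from dynamics in curved spacetime,
Phys. Rev. D {\bf 39} (1989) 3596.
\bibitem{Pauli} W. Pauli, The connection between spin and statistics, Phys. Rev.
{\bf 58} (1940) 716.
\bibitem{San} K. Sanders, On the Reeh-Schlieder property in curved spacetime,
Commun. Math. Phys. {\bf 288} (2009) 271.
\bibitem{Schl} S. Schlieder, Einige Bemerkungen \"uber Projektionsoperatoren,
Commun. Math. Phys. {\bf 13} (1969) 216.
\bibitem{SW} R.F. Streater, A.S. Wightman, {\it PCT, Spin and Statistics, and All
That}, Benjamin, 1964.
\bibitem{V} R. Verch, A spin-statistics theorem for quantum fields on curved
spacetime manifolds in a generally covariant framework, Commun. Math. Phys.
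{\bf 223} (2001) 261; arXiv:math-ph/0102035.
\bibitem{Wald} R.M. Wald, Existence of the S-matrix in quantum field theory in
curved space-time, Ann. Phys. {\bf 118} (1979) 490.
\end{thebibliography}

\end{document}
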